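\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Nz}{\mathbb N}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Rz}{\mathbb R}
\newcommand{\Iz}{\mathbb I}
\newcommand{\Sz}{\mathbb S}
\newcommand{\Bz}{\mathbb B}
\newcommand{\acts}{\curvearrowright}
\newcommand{\reg}{^\times}
\newcommand{\lfree}{\ell_{\rm free}}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\wall}{wall}
\DeclareMathOperator{\bd}{bd}

\begin{document}

\title[Independent resolutions: length and dimension]{Independent resolutions for totally disconnected dynamical systems: length and dimension}
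\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the length of independent resolutions by a dynamical dimension, with no hypothesis on generators or relations. For compact systems and resolutions by free semilattices, the bound is exact. We characterize the countable groups all of whose second countable totally disconnected systems have independent resolutions of finite length. Such groups are amenable, and the elementary amenable ones are precisely those of finite Hirsch length. Answering two questions of Li and Norling, we show that every shift of finite type over $\Zz$ has a resolution of length at most two, and that the minimal length takes every value in $\{0,1,2,\dotsc,\infty\}$.
\end{abstract}

\maketitle

\setlength{\parindent}{0pt} \setlength{\parskip}{0.3cm}

\section{Introduction}

The subject of this paper is the length of independent resolutions. Li and Norling \cite{LN} introduced these resolutions in order to carry the K-theory computations of \cite{CEL}, which need an invariant regular basis, over to general actions $\Gamma\acts\Omega$ on totally disconnected spaces. A resolution always exists. For applications one wants it to be finite, so the basic invariant is the minimal length $\ell(\Gamma\acts\Omega)$.

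The main result of Li and Norling \cite[Theorem~4.11, Corollary~4.12]{LN} starts from a presentation of $C_0(\Omega,\Zz)$ by a $\Gamma$-semilattice and an invariant collection of finite covers. It gives finite length if the covers satisfy two compatibility conditions and each element has boundedly many of them. Recently, Li and Miller \cite[Theorem~B]{LM} replaced the compatibility conditions by a condition called thoroughness and extended the construction to ample groupoids. Their bound is again the number of covers, so a suitable presentation must be found for each system. In \cite[Remark~2.3]{LN} it is asked whether $\ell$ is finite for shifts of finite type, and whether it takes all values in $\{0,1,\dotsc,\infty\}$. To our knowledge, both questions have remained open.

We obtain finite length without any presentation. Let $\Gamma$ be countable and $\Omega$ second countable. We define a separation dimension $\sd(\Gamma\acts\Omega)$, which is at most its value $\sd(\Gamma)$ on the one-point space. Our main result, Theorem~\ref{main}, is the inequality
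\[
 \ell(\Gamma\acts\Omega)\le \sd(\Gamma\acts\Omega)+1 .
\]
The resolutions we construct consist of free semilattices. Among such resolutions, $\sd(\Gamma\acts\Omega)+1$ is exactly the minimal length whenever $\Gamma$ is infinite and $\Omega$ is compact and non-empty (Theorem~\ref{exact}). For arbitrary semilattices there is the following converse: all systems of $\Gamma$ have resolutions of finite length if and only if $\sd(\Gamma)<\infty$. This can be tested on a single system, the space $U_\Gamma$ of non-constant elements of $\{0,1\}^\Gamma$ (Corollary~\ref{iff}).

We then compute the dimension. It is infinite for non-amenable groups, and it equals the Hirsch length $h$ for elementary amenable groups. So every system of an elementary amenable group has $\ell\le h+1$, whether or not the action is free, and we show that $\ell(\Gamma\acts U_\Gamma)=h$ if $h\geq1$ (Theorem~\ref{EA}). Both questions above therefore have positive answers. We do not decide whether the largest value of $\ell$ for such a group is $h$ or $h+1$. Also, the resolutions of \cite{LN,LM} are more explicit than ours, and they exist for some systems of infinite separation dimension. Our lower bounds concern semilattices, and not the weak semilattices which are also allowed in \cite{LM}.

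The idea is that one step in a resolution by full shifts behaves like a suspension. After $\sd(\Gamma\acts\Omega)$ suspensions we reach an inverse limit of full shifts, and collapsing such a space inside a suitable full shift gives a full shift again. The use of $\{0,1\}^\Gamma$ as an interval is due to Poirier and Salo \cite{PS}. The collapsing step is modelled on Chapman's complement theorem \cite{Cha} and uses Bing's shrinking method \cite{Dav}. Our dimension is an equivariant form of the Eilenberg--Otto characterization of covering dimension, and we study it through an analogue of the Higson corona (compare \cite{DKU}). Bounds for related dimensions of amenable groups and their actions can be found in \cite{FW,CJMST,HW}.

\section{Independent resolutions and separation dimension}

Throughout, $\Gamma$ is a countable group. Finite subsets of $\Gamma$ denoted by $F$ or $L$ are symmetric and contain the identity $e$. A \emph{system} is an action of $\Gamma$ on a second countable, totally disconnected, locally compact Hausdorff space $\Omega$. A \emph{$\Gamma$-space} is a compact Hausdorff space with a $\Gamma$-action, not necessarily metrizable. It is a \emph{Stone $\Gamma$-space} if it is totally disconnected. \emph{Maps} are continuous and equivariant, whereas \emph{functions} need only be continuous. A \emph{pointed} $\Gamma$-space has a distinguished fixed point $0$. Examples are the one-point compactification $\Omega^+$ and the quotient $Z/A$ by a closed invariant subset. If $\Omega$ is compact, or $A$ is empty, the base point is an added isolated point.

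\begin{definition}[\cite{LN}]
An independent resolution of $\Gamma\acts\Omega$ is an exact sequence of equivariant $\Zz$-algebra homomorphisms
\[
 \dotso\to\Zz[E_1\reg]\to\Zz[E_0\reg]\to C_0(\Omega,\Zz)\to0,
\]
where the $E_k$ are $\Gamma$-semilattices with zero and $\Zz[E\reg]=\Zz[E]/\Zz\cdot0$. Its length is the least $n\ge0$ with $E_{n+1}=\{0\}$, or $\infty$ if there is none. We write $\ell(\Gamma\acts\Omega)$ for the minimal length.
\end{definition}

We may and will take all $E_k$ countable. Indeed, start with lifts of the elements of $C_0(\Omega,\Zz)$ and close up countably many times under the action, products, images and choices of preimages. This gives a resolution by countable subsemilattices.

We work with the dual picture. Let $X(E)$ be the Stone $\Gamma$-space of multiplicative functions $E\to\{0,1\}$ which vanish at $0$, with the zero function as base point. Pointwise multiplication is a map $\wedge\colon X(E)\times X(E)\to X(E)$ with
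\[
 x\wedge x=x,\qquad x\wedge0=0\wedge x=0,
\]
and $\Zz[E\reg]=C_0(X(E)\setminus\{0\},\Zz)$. By Stone duality, an independent resolution is the same as a sequence of pointed embeddings
\begin{equation}\label{dual}
 A_k\subseteq X_k=X(E_k),\qquad\text{where } A_0=\Omega^+\text{ and } A_{k+1}=X_k/A_k .
\end{equation}
We write $q_k\colon X_k\to A_{k+1}$ for the quotient map. In a resolution of length $n$ we have $A_n=X_n$. Conversely, if $A_n=X_n$, the resolution can be ended there.

For a countable set $J$, the \emph{free $\Gamma$-semilattice} on $J$ consists of the non-empty finite subsets of $\Gamma\times J$ under union, with a zero adjoined. Its non-zero elements have finite stabilizers. Its dual is the \emph{full shift} $\{0,1\}^{\Gamma\times J}$, with $(gx)(g',j)=x(g'g,j)$. Let $\lfree(\Gamma\acts\Omega)$ be the minimal length of a resolution by free $\Gamma$-semilattices. We put
\[
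 \Iz=\{0,1\}^\Gamma,\qquad Q=\{0,1\}^{\Gamma\times\Nz}.
\]
The two constant elements of $\Iz$ are denoted by $0$ and $1$. For $x$ in a full shift and $t\in\Iz$, set $(t\cdot x)(g,j)=t(g)x(g,j)$, and write $x|_F$ for the restriction to $F\times J$.

A map $x$ into a full shift is determined by its \emph{rule} $y\mapsto x(y)(e,\cdot)$, which can be any function into $\{0,1\}^J$. The restriction $x(y)|_F$ records the values of the rule on $Fy$. For a clopen set $S$, let $1_Sx$ be the map whose rule is that of $x$ on $S$ and zero elsewhere. Every pointed metrizable Stone $\Gamma$-space has a pointed embedding into $Q$: take as rule the indicator functions of the clopen sets which miss the base point.

Call a pair $(G^+,G^-)$ of subsets of a $\Gamma$-space \emph{$F$-separated} if $FG^+\cap G^-=\varnothing$. An \emph{invariant pair} is a pair of disjoint closed invariant subsets.

\begin{definition}
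Invariant pairs $(P_i^+,P_i^-)$, $0\le i\le n$, in a $\Gamma$-space $Z$ are inessential on a compact set $K\subseteq Z$ if for every $F$ there are $F$-separated pairs of closed sets $(G_i^+,G_i^-)$ with
\[
 P_i^\pm\subseteq G_i^\pm,\qquad K\subseteq\bigcup_{i=0}^n(G_i^+\cup G_i^-).
\]
If $K=Z$, we just call them inessential.

The separation dimension $\sd(\Gamma\acts\Omega)$ is the least $n\geq 0$ such that for every Stone $\Gamma$-space $Y$ and every map $p\colon Y\to\Omega^+$, any $n+1$ invariant pairs in $Y$ are inessential on every compact subset of $p^{-1}(\Omega)$. It is $\infty$ if there is no such $n$. We write $\sd(\Gamma)$ if $\Omega$ is a point.
\end{definition}

For the trivial group, the Eilenberg--Otto theorem says that a compact Hausdorff space has covering dimension at most $n$ if and only if any $n+1$ pairs of disjoint closed sets are inessential. For this and the other classical results of dimension theory quoted below, see \cite{Eng}.

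\begin{remark}\label{basic}
(a) Preimages of inessential pairs under a map are inessential.

(b) Being inessential on $K$ can be tested in any closed invariant subspace containing $K$, since we can add $P_i^\pm$ to the sets found there. So for compact $\Omega$ it suffices to consider maps $Y\to\Omega$ and $K=Y$. Clearly $\sd(\Gamma\acts\Omega)\le\sd(\Gamma)$.

(c) In a Stone $\Gamma$-space, the $G_i^\pm$ can be enlarged to clopen sets which are still separated. Do this for $F^2$ and put $S_i=FG_i^+$. Then $S_i$ is clopen, contains $P_i^+$ and misses $P_i^-$, and for every $y\in K$ some $1_{S_i}$ is constant on $Fy$.
\end{remark}

\section{Ultrapowers}

Ultrapowers will turn approximate invariance into invariance. Fix a free ultrafilter $\omega$ on $\Nz$. For a $\Gamma$-space $Z$, let $C(Z)_\omega$ be the algebra of bounded sequences in $C(Z)$ modulo those whose norms tend to $0$ along $\omega$, and let $Z^\omega$ be its spectrum. The constant sequences give a map $\pi\colon Z^\omega\to Z$. For a normal subgroup $N$ of $\Gamma$, let $T_N(Z)$ be the spectrum of the algebra of $N$-invariant elements of $C(Z)_\omega$. This is a $\Gamma/N$-space, a quotient of $Z^\omega$, and functorial in $Z$. Put $T=T_\Gamma$.

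If $Y$ is a Stone $\Gamma$-space, then so is $Y^\omega$, and its clopen sets form the ultrapower of the Boolean algebra of clopen subsets of $Y$. We use two standard properties of equations built from Boolean operations and translations. By \emph{\L o\'s's theorem}, such an equation holds for clopen subsets of $Y^\omega$ if and only if it holds for $\omega$-almost all terms of representing sequences. By \emph{saturation}, countably many such equations, with given clopen sets as parameters, have a common solution as soon as any finitely many have. Likewise, countably many equations for elements in the unit ball of $C(Z)_\omega$, built from continuous functional calculus and translations, have a solution if any finitely many have arbitrarily good approximate solutions.

\begin{lemma}\label{Texact}
Let $Z$ be a $\Gamma$-space.
\begin{itemize}
\item[(i)] If $(G^+,G^-)$ is an $F^m$-separated pair of closed sets, there is a function $\chi\colon Z\to[0,1]$ which is $1$ on $G^+$ and $0$ on $G^-$, with $\|g\chi-\chi\|\le1/m$ for $g\in F$.
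\item[(ii)] If $A\subseteq Z$ is closed and invariant, then $T(A)$ embeds into $T(Z)$, and $T(Z/A)=T(Z)/T(A)$. Moreover, $T$ preserves finite unions and disjointness of closed invariant subsets.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), choose $\chi_0\colon Z\to[0,1]$ equal to $1$ on $G^+$ and $0$ on $F^mG^-$, and put
\[
 \chi(z)=\max\{(1-j/m)\chi_0(gz): 0\le j\le m,\ g\in F^j\}.
\]
For (ii), let $(a_m)$ represent an invariant element of $C(A)_\omega$, and let $F_m$ increase to $\Gamma$. Extend $a_m$ to $Z$ without increasing its norm. On some open neighbourhood $V_m$ of $A$, the functions $|ga_m-a_m|$, $g\in F_m$, exceed their suprema over $A$ by at most $1/m$. Take $\chi_m$ from (i) for $F_m$ and $(A,Z\setminus V_m)$. Since
\[
 g(\chi_ma_m)-\chi_ma_m=(g\chi_m-\chi_m)\,ga_m+\chi_m(ga_m-a_m),
\]
the sequence $(\chi_ma_m)$ is an invariant extension. So $T(A)\to T(Z)$ is injective. An element of $C(Z)_\omega$ with constant restriction to $A^\omega$ is represented by functions which are constant on $A$, and this identifies $T(Z/A)$. An element which vanishes on $T(A)$ and $T(B)$ vanishes on $T(A\cup B)$, so unions are preserved. If $A\cap B=\varnothing$, extend the indicator function of $A$ from $A\cup B$ to see that $T(A)\cap T(B)=\varnothing$.
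\end{proof}

\begin{lemma}\label{Tdim}
Let $Y$ be a Stone $\Gamma$-space and $N$ a normal subgroup of $\Gamma$.
\begin{itemize}
\item[(i)] $\dim T_N(Y)\le\sd(N)$.
\item[(ii)] Invariant pairs $(P_i^+,P_i^-)$ in $Y$ are inessential if the pairs $(T_N(P_i^+),T_N(P_i^-))$ are inessential in the $\Gamma/N$-space $T_N(Y)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $n=\sd(N)<\infty$. Given $n+1$ pairs of disjoint closed subsets of $T_N(Y)$, choose functions $a_i^+,a_i^-$ with disjoint supports which are $1$ on the two members of the $i$-th pair. The preimages of the supports in $Y^\omega$ are $N$-invariant pairs, and so are inessential for the action of $N$. Lemma~\ref{Texact}(i) now gives real functions $\phi_0,\dotsc,\phi_n$ on $Y^\omega$ with
\[
 \max_i|\phi_i|=1,\qquad \phi_ia_i^\pm=\pm a_i^\pm,
\]
which are as nearly invariant as we like under a given finite subset of $N$. By saturation, they can be chosen $N$-invariant. The subsets $\{\phi_i=\pm1\}$ of $T_N(Y)$ show that the given pairs are inessential.

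(ii) Given $F$, pull back suitable sets from $T_N(Y)$ and enlarge them. We obtain $F$-separated clopen pairs $(G_i^+,G_i^-)$ which cover $Y^\omega$, with $(P_i^\pm)^\omega\subseteq G_i^\pm$. For $\omega$-almost all indices, the representing clopen subsets of $Y$ are $F$-separated, cover $Y$ and contain $P_i^\pm$.
\end{proof}

\section{Existence of finite length independent resolutions}
\label{existence}

Fix a system $\Gamma\acts\Omega$ and a resolution \eqref{dual} in which all $X_k$ are full shifts. We can always take $X_k=Q$. The first step is to locate the obstruction to extending maps into $A_k$. In the second step, we deduce that $A_n$ is approximately a retract of $Q$ once $n\ge\sd(\Gamma\acts\Omega)$. In the third step, we re-embed such a space so that the next quotient is $Q$ itself.

\paragraph{\it First step}

Let $Y=Q^\omega$. A \emph{$\sigma$-set} is an invariant subset of $Y$ which is a countable union of clopen sets. A \emph{separator} of a pair $(P^+,P^-)$ of $\sigma$-sets is a clopen set $S$ which contains $P^+$ and misses $P^-$. Put
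\[
 \wall(S)=\Gamma S\cap\Gamma(Y\setminus S).
\]
This is a $\sigma$-set disjoint from $P^+\cup P^-$. Every orbit outside it lies in $S$ or in $Y\setminus S$.

\begin{lemma}\label{sigma}
Let $P^+,P^-$ be disjoint $\sigma$-sets.
\begin{itemize}
\item[(i)] The pair $(P^+,P^-)$ has a separator.
\item[(ii)] There are disjoint $\sigma$-sets $\tilde P^\pm\supseteq P^\pm$ and a $\sigma$-set $M$ disjoint from $P^+\cup P^-$ such that $\wall(S)\subseteq M$ for every separator $S$ of $(\tilde P^+,\tilde P^-)$.
\item[(iii)] Every map from a $\sigma$-set to a full shift extends to $Y$.
\end{itemize}
\end{lemma}
\begin{proof}
By saturation, any two disjoint countable unions of clopen sets are separated by a clopen set. This gives (i). Applied to the two level sets of each coordinate of a rule, it gives (iii). For (ii), let $S'$ be a separator of $(P^+,P^-)$ and $V$ a separator of $(\wall(S'),P^+\cup P^-)$. Put
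\[
 M=\Gamma V,\qquad\tilde P^+=\Gamma(S'\setminus V),\qquad\tilde P^-=\Gamma(Y\setminus(S'\cup V)).
\]
Then $\tilde P^+\subseteq S'$ and $\tilde P^-\subseteq Y\setminus S'$, and the three sets cover $Y$. The claim follows.
\end{proof}

\begin{lemma}\label{extension}
Let $O$ be a $\sigma$-set and $x\colon O\to A_k$ a map. There are $k+1$ pairs of disjoint $\sigma$-sets, a $\sigma$-set $R$ and a map $p\colon\overline R\to\Omega^+$ with $p(R)\subseteq\Omega$, such that the following holds. For all separators $S_0,\dotsc,S_k$ of these pairs, $x$ extends to a map $z\colon Y\to X_k$ with
\[
 \{y: z(y)\notin A_k\}\subseteq R\cap\wall(S_0)\cap\dotso\cap\wall(S_k).
\]
\end{lemma}
\begin{proof}
We use induction on $k$. For $k=0$, extend $x$ to $\tilde x\colon Y\to X_0$. Apply Lemma~\ref{sigma}(ii) to $P^+=O$ and $P^-=\tilde x^{-1}(X_0\setminus A_0)$. This gives our pair and a $\sigma$-set $M$ with $\tilde x(M)\subseteq A_0$. Put $R=\{y\in M:\tilde x(y)\ne0\}$, $p=\tilde x|_{\overline R}$ and $z=1_{S_0}\tilde x$. Then $z$ extends $x$. On an orbit inside $S_0$ we have $z=\tilde x\in A_0$. On an orbit outside $S_0$, and on $\wall(S_0)\setminus R$, we have $z=0$.

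Let $k\ge1$ and write $q=q_{k-1}$. On the $\sigma$-set $P^+=\{y\in O:x(y)\neq0\}$ the map $q^{-1}x$ is defined. Extend it to $\tilde x\colon Y\to X_{k-1}$, and put
\[
 P^-=\{y\in O: q\tilde x(y)\ne x(y)\}.
\]
This is a $\sigma$-set disjoint from $P^+$. Lemma~\ref{sigma}(ii) gives a $\sigma$-set $M$ and a pair, which will be our last one. On $O\cap M$ we have $q\tilde x=x=0$, so $\tilde x$ maps $O\cap M$ into $A_{k-1}$. The induction hypothesis for $\tilde x|_{O\cap M}$ supplies $R$, $p$ and the other $k$ pairs.

Given separators $S_0,\dotsc,S_k$, let $z'\colon Y\to X_{k-1}$ be the resulting extension of $\tilde x|_{O\cap M}$. By Lemma~\ref{sigma}(iii), there is a map $\tilde z\colon Y\to X_{k-1}$ equal to $\tilde x$ on $O$ and to $z'$ on $M$. Put $z=1_{S_k}(q\tilde z)$. On $O\cap S_k$ we have $q\tilde z=x$, and on $O\setminus S_k$ we have $x=0$. So $z$ and $x$ have the same rule on $O$, and $z$ extends $x$. If $y\notin\wall(S_k)$, then $z(y)$ is $q\tilde z(y)$ or $0$, and lies in $A_k$. If $y\in\wall(S_k)\subseteq M$ and $z'(y)\in A_{k-1}$, then $q\tilde z(y)=0$ and hence $z(y)=0$. This proves the inclusion.
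\end{proof}

\paragraph{\it Second step}

Call a closed invariant set $A\subseteq Q$ with $0\in A$ an \emph{approximate retract} if for every neighbourhood $W$ of $A$ there is a map $r\colon Q\to Q$ with $r(Q)\subseteq W$ which is the identity on $A$. Neighbourhoods are not required to be invariant.

\begin{proposition}\label{retract}
If $\sd(\Gamma\acts\Omega)\le n<\infty$ and $X_n=Q$, then $A_n$ is an approximate retract.
\end{proposition}
\begin{proof}
Let $(V_m)$ be a decreasing sequence of clopen subsets of $Q$ with intersection $A_n$. It represents a clopen set $V\subseteq Y$ with $\pi(V)\subseteq A_n$. Apply Lemma~\ref{extension} to $O=\Gamma V$ and $x=\pi|_O$. By Lemma~\ref{sigma}(i), the closures of the resulting pairs are invariant pairs. By hypothesis and Remark~\ref{basic}(b), they are inessential on every clopen set $K\subseteq R$. So for every such $K$ and every $F$, Remark~\ref{basic}(c) gives separators with
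\[
 K\cap\bigcap_{i=0}^n\big(FS_i\cap F(Y\setminus S_i)\big)=\varnothing .
\]
By saturation, there are separators with $R\cap\bigcap_i\wall(S_i)=\varnothing$. Thus $\pi|_O$ extends to a map $z\colon Y\to A_n$.

We may assume that $W$ is clopen. It then depends only on coordinates in $\Gamma\times J$ for some finite $J\subseteq\Nz$. For $j\in J$, represent $\{y:z(y)(e,j)=1\}$ by clopen sets $Z_{j,m}\subseteq Q$. Let $r_m\colon Q\to Q$ be the map whose rule has $j$-th coordinate $1_{Z_{j,m}}$ for $j\in J$, and agrees with the rule of the identity in the other coordinates. We know that $z(Y)\subseteq W$, and that the rules of $z$ and $\pi$ agree on $V$ in the coordinates $j\in J$. These are finitely many equations between clopen sets. By \L o\'s's theorem, there is an $m$ such that $r_m(Q)\subseteq W$ and the rule of $r_m$ is that of the identity on $V_m$. As $A_n\subseteq V_m$ is invariant, $r_m$ fixes it pointwise.
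\end{proof}

\paragraph{\it Third step}

We fix compatible metrics on the metrizable spaces below. Note that $Q^m\cong Q^\Nz\cong Q$ as pointed $\Gamma$-spaces for $m\geq1$.

\begin{lemma}\label{limit}
Let $A\subseteq Q$ be an approximate retract. There are pointed maps $r_j\colon Q\to Q$ such that the diagonal copy $A'$ of $A$ in $Q^\Nz$ equals $\{(x_j): x_j=r_j(x_{j+1})\text{ for all }j\}$.
\end{lemma}
\begin{proof}
Suppose that $r_0,\dotsc,r_{m-1}$ have been chosen and fix $A$ pointwise. Let $W_m$ be a neighbourhood of $A$, within distance $2^{-m}$ of $A$, whose points are moved by at most $2^{-m}$ under each $r_j\dotsm r_{m-1}$, $j<m$. Choose $r_m$ fixing $A$ pointwise with $r_m(Q)\subseteq W_m$. A solution $(x_j)$ of the equations has $x_m\in W_m$, and so $d(x_j,x_m)\le2^{-m}$ for $j<m$. Hence every $x_j$ equals $\lim_mx_m$, which lies in $A$. The other inclusion is clear.
\end{proof}

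\begin{proposition}\label{shrink}
In the situation of Lemma~\ref{limit}, $Q^\Nz/A'\cong Q$ as pointed $\Gamma$-spaces.
\end{proposition}
\begin{proof}
Let $q\colon Q^\Nz\to Q^\Nz/A'$ be the quotient map and $\varepsilon>0$. We first construct an involutive map $\theta\colon Q^\Nz\to Q^\Nz$ with
\begin{equation}\label{bing}
 d(q\theta,q)<\varepsilon,\qquad\operatorname{diam}\theta(A')<\varepsilon .
\end{equation}
Choose an open set $V\supseteq A'$ with $\operatorname{diam}q(V)<\varepsilon$. By compactness, for some $m\geq1$ all solutions of the first $m$ equations of Lemma~\ref{limit} lie in $V$. Using addition modulo $2$, put
\[
 u=(x_j+r_j(x_{j+1}))_{j<m},\qquad v=(x_j)_{j\ge m}.
\]
This triangular change of coordinates identifies the $\Gamma$-space $Q^\Nz$ with $Q\times Q$, and $A'\subseteq\{u=0\}\subseteq V$. Choose $F$ and $k$ such that $(u,v)\in V$ whenever $u$ vanishes on $F\times[0,k)$. Take them so large that every set on which the restrictions of $u$ and $v$ to $F\times[0,k)$ are fixed has diameter less than $\varepsilon$, as does its image under $q$.

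Define $\theta$ as follows. At each $g\in\Gamma$ for which $u$ vanishes on $F^2g\times[0,k)$, exchange $v(g,j)$ with $u(g,k+j)$ for all $j<k$. The coordinates which are tested do not change, so $\theta$ is an involutive map. If $u$ vanishes on $F\times[0,k)$, then $(u,v)$ and $\theta(u,v)$ both lie in $V$. Otherwise nothing is exchanged at any $g\in F$, because $F\subseteq F^2g$. Finally, both coordinates of a point of $\theta(A')$ vanish on $\Gamma\times[0,k)$. This proves \eqref{bing}.

The rest is the usual Baire category proof of Bing's shrinking criterion. Let $\mathcal F$ be the uniform closure of the set of all $q\gamma$, where $\gamma$ is an automorphism of the $\Gamma$-space $Q^\Nz$. It is a complete metric space of surjective maps. For $\delta>0$, the maps all of whose fibres have diameter less than $\delta$ form an open subset. This subset is dense by \eqref{bing}, since $q\theta\gamma$ is close to $q\gamma$ and its only fibre which can have more than one point is $\gamma^{-1}\theta(A')$. By Baire's theorem, $\mathcal F$ contains an injective map, so $Q^\Nz/A'\cong Q$. The base point corresponds to a fixed point of $Q$, and we move it to $0$ by a translation of the group $Q$.
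\end{proof}

We now put the three steps together.

\begin{theorem}\label{main}
Every system $\Gamma\acts\Omega$ satisfies
\[
 \ell(\Gamma\acts\Omega)\le\lfree(\Gamma\acts\Omega)\le\sd(\Gamma\acts\Omega)+1\le\sd(\Gamma)+1 .
\]
\end{theorem}
\begin{proof}
Only the middle inequality needs proof. Let $n=\sd(\Gamma\acts\Omega)<\infty$ and take $X_0=\dotso=X_n=Q$. By Proposition~\ref{retract}, $A_n$ is an approximate retract. Replace its embedding into $X_n$ by the diagonal embedding into $Q^\Nz\cong Q$. Then $A_{n+1}\cong Q$ by Proposition~\ref{shrink}, and we take $X_{n+1}=A_{n+1}$.
\end{proof}

In the setting of \cite[Theorem~4.11]{LN}, this reads as follows. Neither conditions (i) and (ii) of that theorem nor a bound on the number of covers are assumed.

\begin{corollary}
Let $E$ be a countable $\Gamma$-semilattice and $\mathscr R$ any $\Gamma$-invariant collection of finite covers. Let $I$ be the ideal generated by the elements $f-\bigvee\mathcal R$, for $f\in E\reg$ and $\mathcal R\in\mathscr R(f)$. Then $\Zz[E\reg]/I$ has an independent resolution of length at most $\sd(\Gamma)+1$ in which $\Gamma$ acts on every $E_k\reg$ with finite stabilizers.
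\end{corollary}
\begin{proof}
The ideal $I$ is invariant and generated by idempotents. So the quotient is $C_0(\Omega,\Zz)$ for a closed invariant subset $\Omega$ of $X(E)\setminus\{0\}$.
\end{proof}

\section{Lower bounds for the length}

We now show that a short resolution forces small separation dimension. Let $\Omega$ be compact and non-empty, and fix a resolution \eqref{dual} in which $X_0$ is a full shift. The other semilattices are arbitrary. We compare this resolution with a sequence of spheres and balls.

Let $Y$ be a non-empty Stone $\Gamma$-space with a map $p\colon Y\to\Omega$, and put $Y_k=Y\times\Iz^k$. The \emph{faces} of $Y_k$ are the sets $\{s_i=0\}$ and $\{s_i=1\}$, where $s_1,\dotsc,s_k$ are the coordinates in $\Iz^k$. Their union is $\partial Y_k$, and the \emph{top face} is $\{s_k=1\}$. Define $f_k\colon Y_k\to A_k$ and $H_k\colon Y_{k+1}\to X_k$ by $f_0=p$, $f_{k+1}=q_kH_k$ and
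\[
 H_0(y,t)=t\cdot p(y),\qquad H_k(y,s,t)=f_k(y,s)\wedge f_k(y,t\cdot s)\quad(k\ge1).
\]
By induction, $f_k$ vanishes on $\partial Y_k$, while $H_k$ equals $f_k$ on the top face and vanishes on all other faces.

Put $\Sigma_k=Y_k/\partial Y_k$, and let $\Delta_{k+1}$ be the quotient of $Y_{k+1}$ by the union of the faces other than the top one. Then $\Sigma_k\subseteq\Delta_{k+1}$ and $\Delta_{k+1}/\Sigma_k=\Sigma_{k+1}$. The maps $f_k$ and $H_k$ descend to $\Sigma_k$ and $\Delta_{k+1}$. The same quotients of ordinary cubes give a sphere $\Sz^k$ which bounds a ball $\Bz^{k+1}$, with $\Bz^{k+1}/\Sz^k=\Sz^{k+1}$. Choose a function $T(\Iz)\to[0,1]$ sending the points $T(\{0\})$ and $T(\{1\})$ to $0$ and $1$. Applied in each coordinate, it gives by Lemma~\ref{Texact}(ii) compatible functions
\[
 T(Y_k)\to[0,1]^k,\qquad T(\Sigma_k)\to\Sz^k,\qquad T(\Delta_{k+1})\to\Bz^{k+1},
\]
all of which we denote by $v$.

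\begin{lemma}\label{degree}
There are pointed functions $u_k\colon T(A_k)\to\Sz^k$ such that $u_kT(f_k)\colon T(\Sigma_k)\to\Sz^k$ is homotopic to $v$, relative to the base point.
\end{lemma}
\begin{proof}
Since $\Omega$ is compact, its indicator function is continuous on $A_0$, and it defines $u_0$. Given $u_k$, use Tietze's theorem to extend it to $\tilde u\colon T(X_k)\to\Bz^{k+1}$. By the same theorem, the given homotopy on $T(\Sigma_k)$ extends to a homotopy between $\tilde u\,T(H_k)$ and $v$ as functions $T(\Delta_{k+1})\to\Bz^{k+1}$. Now pass to quotients, using Lemma~\ref{Texact}(ii). Then $\tilde u$ induces $u_{k+1}$, and the homotopy induces the required one.
\end{proof}

Regard $X_k$ as a pointed subspace of $Q$. Call a map $x\colon Y'\to X_k$ \emph{compressible} if for every neighbourhood $W$ of $A_k$ in $Q$ there is a map $z\colon Y'\to Q$ with $z(Y')\subseteq W$ and $z=x$ on $x^{-1}(A_k)$.

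\begin{lemma}\label{criterion}
If $H_k\colon Y_{k+1}\to X_k$ is compressible, then any $k+1$ invariant pairs in $Y$ are inessential.
\end{lemma}
\begin{proof}
The map $H_k$ sends $\partial Y_{k+1}$ into $A_k$. We first extend $\psi=u_kT(H_k|_{\partial Y_{k+1}})$ to $T(Y_{k+1})$. View $\Sz^k$ as the unit sphere in $\Rz^{k+1}$. Represent $u_k$ by a bounded sequence of functions $a_m\colon A_k\to\Rz^{k+1}$, and extend these boundedly to $Q$. Let $F_m$ increase to $\Gamma$. Choose a neighbourhood $W_m$ of $A_k$ on which $\big||a_m|-1\big|$ and $|ga_m-a_m|$, $g\in F_m$, exceed their suprema over $A_k$ by at most $1/m$. Compressibility gives maps $z_m$ with image in $W_m$. The sequence $(a_m\circ z_m)$ then defines an extension $T(Y_{k+1})\to\Sz^k$ of $\psi$.

Let $\kappa\colon\partial[0,1]^{k+1}\to\Sz^k$ be the homotopy equivalence which collapses the faces other than the top one. By Lemma~\ref{degree}, $\psi$ is homotopic to $\kappa v$ on $T(\partial Y_{k+1})$. Borsuk's homotopy extension theorem says that a function from a closed subset of a compact Hausdorff space to a sphere extends if it is homotopic to one which does. So $v|_{T(\partial Y_{k+1})}$ extends to a function $T(Y_{k+1})\to\partial[0,1]^{k+1}$. Take the preimages of the faces of the cube and apply Lemma~\ref{Tdim}(ii) with $N=\Gamma$. This shows that the $k+1$ pairs of opposite faces of $Y_{k+1}$ are inessential.

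Given $k+1$ invariant pairs in $Y$, separate each of them by a clopen set. The indicator functions form the rule of a map $s\colon Y\to\Iz^{k+1}$, and $y\mapsto(y,s(y))$ sends the given pairs into the pairs of opposite faces. Remark~\ref{basic}(a) finishes the proof.
\end{proof}

If the resolution has length $n$, then $H_n$ is trivially compressible. The next lemma lets us gain one more dimension. The idea is to cut a map off in two different places and to multiply the results, so that each factor erases the error of the other.

\begin{lemma}\label{compress}
Suppose that $A_{k+1}=X_{k+1}$. Let $X'$ be a full shift and $c\colon X'\to X_k$ a pointed map. Let $Y'$ be a Stone $\Gamma$-space with a map $w\colon Y'\to X'$ such that $cw(Y')\cap A_k=\varnothing$. Then $cs$ is compressible for every map $s\colon Y'\to X'$.
\end{lemma}
\begin{proof}
For $x_1,x_2\in X_k$ with $q_kx_1\wedge q_kx_2\ne0$ in $X_{k+1}$, put $x_1*x_2=q_k^{-1}(q_kx_1\wedge q_kx_2)$. This operation is continuous and equivariant on an open invariant set, and $x*x=x$ for $x\notin A_k$.

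Let $W$ be a clopen neighbourhood of $A_k$ in $Q$. It depends on a finite set of coordinates, and we write $x\sim x'$ if $x$ and $x'$ agree on these. Since $0$ is absorbing, $A_k$ has a clopen neighbourhood $W_0\subseteq W$ in $X_k$ such that $x_1*x_2\in W$ whenever it is defined and one factor lies in $W_0$. Choose $F$ so large that:
\begin{itemize}
\item[(1)] the coordinates defining $\sim$ lie in $F\times\Nz$;
\item[(2)] for $\sigma\in X'$, the restriction $\sigma|_F$ determines the $\sim$-class of $c\sigma$ and whether $c\sigma\in W_0$;
\item[(3)] the compact set $K=\{\sigma\in X':\sigma|_F=w(y)|_F\text{ for some }y\}$ misses $c^{-1}(A_k)$.
\end{itemize}
The compact set $F^4K$ also misses $c^{-1}(A_k)$. So there is $L\supseteq F^4$ such that:
\begin{itemize}
\item[(4)] if $\sigma_1\in F^4K$ and $\sigma_1|_L=\sigma_2|_L$, then $c\sigma_1*c\sigma_2$ is defined and $c\sigma_1*c\sigma_2\sim c\sigma_1$.
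\end{itemize}
Choose a clopen set $S\supseteq(cs)^{-1}(A_k)$ with $cs(L^6S)\subseteq W_0$. Let $d(y)$ be the least $j\geq0$ with $y\in L^jS$, or $\infty$ if there is none. It changes by at most $1$ under elements of $L$. Put $S'=\{d\ge9\}$ and $R=S\cup S'$. Then $R$ is clopen and meets every orbit.

For $i=1,2$, define $s_i\colon Y'\to X'$ by the following rule. On $FR$ use the rule of $w$. Outside $FR$, use the rule of $s$ where $d\le3i$, and zero where $d>3i$. If $y\in F^4R$, then $s_1(y)\in F^4K$. Moreover, $Ly\subseteq\{d\le2\}\cup\{d\ge7\}$, so $s_1(y)|_L=s_2(y)|_L$. By (4),
\[
 x(y)=cs_1(y)*cs_2(y)
\]
is defined and satisfies $x(y)\sim cs_1(y)$ for $y\in F^4R$. As $R$ meets every orbit, $x$ is a map defined on all of $Y'$.

Let $y\notin F^2R$, so that $Fy$ misses $FR$. For at least one $i$, the set $Fy$ lies in $\{d\le3i\}$ or in $\{d>3i\}$. In the first case $s_i(y)|_F=s(y)|_F$ and $y\in L^6S$. In the second case $s_i(y)|_F=0$. Either way $cs_i(y)\in W_0$ by (2), and therefore $x(y)\in W$.

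Finally, define $z\colon Y'\to Q$ by the rule of $cs$ on $F^3S$, zero on $F^3S'$, and the rule of $x$ elsewhere. Then $z=cs$ on the invariant set $(cs)^{-1}(A_k)$. If $y\in F^2S$, then $z(y)\sim cs(y)\in W$. If $y\in F^2S'$, then $z(y)\sim0\in W$. For $y\notin F^2R$ it remains to check that $z(y)\sim x(y)$, and this is clear if $y\notin F^4R$. If $y\in F^4S\setminus F^2R$, then $s_1(y)|_F=s(y)|_F$, so $x(y)\sim cs_1(y)\sim cs(y)$. Each coordinate of $z(y)|_F$ is taken from $x(y)$ or $cs(y)$, so $z(y)\sim x(y)$. If $y\in F^4S'\setminus F^2R$, the same argument applies with $0$ in place of $s(y)$.
\end{proof}

\begin{theorem}\label{exact}
If $\Gamma$ is infinite and $\Omega$ is compact and non-empty, then
\[
 \lfree(\Gamma\acts\Omega)=\sd(\Gamma\acts\Omega)+1 .
\]
\end{theorem}
\begin{proof}
Consider a resolution of length $n<\infty$ by free $\Gamma$-semilattices. The base point of $\Omega^+$ is isolated, while a non-trivial full shift has no isolated points. Hence $n\ge1$. The non-trivial full shift $X_n=X_{n-1}/A_{n-1}$ has a non-zero fixed point, so $X_{n-1}$ has a fixed point outside $A_{n-1}$. Apply Lemma~\ref{compress} with $X'=X_{n-1}$, with $c$ the identity and with $w$ constant at this point. It shows that $H_{n-1}$ is compressible for every $p\colon Y\to\Omega$. By Lemma~\ref{criterion}, $\sd(\Gamma\acts\Omega)\le n-1$. The other inequality is Theorem~\ref{main}.
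\end{proof}

For arbitrary semilattices we use the system $U_\Gamma=\Iz\setminus\{0,1\}$.

\begin{theorem}\label{test}
We have
\[
 \sd(\Gamma)-1\le\ell(\Gamma\acts U_\Gamma)\le\max\{\sd(\Gamma),1\}.
\]
Moreover, $\sd(\Gamma\acts Z)\le\ell(\Gamma\acts U_\Gamma)$ for some non-empty compact system $Z$.
\end{theorem}
\begin{proof}
Since $U_\Gamma^+=\Iz/\{0,1\}$, resolutions of $U_\Gamma$ correspond, with a shift of indices by one, to resolutions of the point which begin with $A_0=\{0,1\}\subseteq X_0=\Iz$. For the upper bound, run the proof of Theorem~\ref{main} with this $X_0$ and with $n=\max\{\sd(\Gamma),1\}$.

For the rest, we may assume that $\ell(\Gamma\acts U_\Gamma)=n-1$ is finite. Then the point has a resolution with $X_0=\Iz$ and $A_n=X_n$. As $H_n$ takes values in $A_n$, Lemma~\ref{criterion} gives $\sd(\Gamma)\le n$.

Because $\Omega$ is a point, $H_{n-1}(y,s)=c(s)$ for a pointed map $c\colon\Iz^n\to X_{n-1}$ which does not depend on $Y$. If $c(\Iz^n)\subseteq A_{n-1}$, then $\sd(\Gamma)\le n-1$ by Lemma~\ref{criterion}, and we take $Z$ to be a point. Otherwise some cylinder $V=\{\tau:\tau|_F=\sigma|_F\}$ misses $c^{-1}(A_{n-1})$. Choose a maximal set $\Lambda\subseteq\Gamma$ for which the sets $Fg$, $g\in\Lambda$, are disjoint. There is $\tau\in\Iz^n$ with $g\tau\in V$ for all $g\in\Lambda$. Since $\Gamma=F^2\Lambda$, the orbit closure $Z$ of $\tau$ lies in $F^2V$, and so it misses $c^{-1}(A_{n-1})$. Whenever $Y$ maps to $Z$, Lemma~\ref{compress} applies with $w\colon Y_n\to Y\to Z$ and shows that $H_{n-1}$ is compressible. By Lemma~\ref{criterion}, $\sd(\Gamma\acts Z)\le n-1$.
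\end{proof}

Theorems~\ref{main} and \ref{test} together give the characterization announced in the introduction.

\begin{corollary}\label{iff}
For a countable group $\Gamma$, the following are equivalent:
\begin{itemize}
\item[(i)] every system of $\Gamma$ has an independent resolution of finite length;
\item[(ii)] $U_\Gamma$ has an independent resolution of finite length;
\item[(iii)] $\sd(\Gamma)<\infty$.
\end{itemize}
\end{corollary}

\section{Examples}

It remains to compute separation dimensions. We begin with a class of actions of arbitrary groups, and then turn to the dimension of the group itself.

\subsection{Actions of finite dynamic asymptotic dimension}

Recall from \cite{GWY} that $\Gamma\acts\Omega$ has dynamic asymptotic dimension at most $n$ if, for every $F$, every compact subset of $\Omega$ is covered by open sets $V_0,\dotsc,V_n$ with the following property. Only finitely many group elements occur as products $g_m\dotsm g_1$, with all $g_j\in F$, along paths $x,g_1x,\dotsc,g_m\dotsm g_1x$ which stay in one $V_i$.

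\begin{proposition}
If $\Gamma\acts\Omega$ has dynamic asymptotic dimension at most $n$, then $\sd(\Gamma\acts\Omega)\le n$, and hence $\ell(\Gamma\acts\Omega)\le n+1$.
\end{proposition}
\begin{proof}
Let $p\colon Y\to\Omega^+$, $K$, $F$ and $(P_i^+,P_i^-)$ be given. Cover $p(K)$ by sets $V_i$ as above, which we may shrink to compact open sets. Choose clopen sets $S_i\supseteq P_i^+$ which miss $P_i^-$. Let $W_i^+$ be the set of points joined to $S_i$ by an $F$-path inside $p^{-1}(V_i)$. Such a path can be shortened to bounded length, so $W_i^+$ is clopen. Put $W_i^-=p^{-1}(V_i)\setminus W_i^+$. The pairs $(P_i^+\cup W_i^+,P_i^-\cup W_i^-)$ are $F$-separated and cover $K$.
\end{proof}

\subsection{Elementary amenable groups}

Lemma~\ref{Tdim} reduces a group extension to an action of the quotient group on a finite-dimensional space. We need the following two cases.

\begin{lemma}\label{cyclic}
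Let a group $\Lambda$ act on a compact Hausdorff space $Z$ with $\dim Z\le m<\infty$. If $\Lambda$ is finite, any $m+1$ invariant pairs are inessential. If $\Lambda\cong\Zz$, any $m+2$ invariant pairs are inessential.
\end{lemma}
\begin{proof}
By Marde\v si\'c's factorization theorem, every separable subalgebra of $C(Z)$ lies in a separable unital C*-subalgebra whose spectrum has dimension at most $m$. Start with functions separating the given pairs, and apply this theorem alternately with closing up under $\Lambda$. Inverse limits of compact spaces preserve the bound on the dimension. So by Remark~\ref{basic}(a) we may assume that $Z$ is metrizable. For finite $\Lambda$ we then have $\dim Z/\Lambda=\dim Z$, and we apply the Eilenberg--Otto theorem in $Z/\Lambda$.

Let $\Lambda$ be infinite cyclic with generator $t$, and put $B_r=\{t^j:|j|\le r\}$. We show by induction on $k\ge-1$ that invariant pairs $(P_i^+,P_i^-)$, $0\le i\le k+1$, are inessential on every closed set $K$ with $\dim K\le k$. For $k=-1$ the set $K$ is empty. So let $k\ge0$, and fix $r\ge1$.

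By the countable sum theorem, $\dim\Lambda K\le k$. The separation theorem therefore gives an open set $V\supseteq P_{k+1}^+$, whose closure misses $P_{k+1}^-$, and whose boundary satisfies $\dim(\bd V\cap\Lambda K)\le k-1$. For $z\in Z$, modify the sequence $(1_V(t^jz))_{j\in\Zz}$ in two stages. First turn every maximal run of zeros of length at most $3r$ into ones. Then turn every maximal run of ones of length at most $3r$ into zeros. The result is $(1_S(t^jz))_j$ for a set $S\subseteq Z$ which contains $P_{k+1}^+$ and misses $P_{k+1}^-$. All its maximal runs are longer than $3r$. Each stage looks at most $3r$ steps in either direction, so $1_S$ is locally constant outside $B_{6r}\bd V$.

The closed set $K_1=K\cap B_{7r+1}\bd V$ has dimension at most $k-1$. By induction, it is covered by $B_{6r}$-separated closed pairs $(G_i^+,G_i^-)$ with $P_i^\pm\subseteq G_i^\pm$, for $0\le i\le k$. After a slight enlargement, they cover an open set $W\supseteq K_1$. Put $K'=K\setminus W$. Then $1_S$ is continuous on $B_{r+1}K'$, so the sets
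\begin{align*}
 G_{k+1}^+&=P_{k+1}^+\cup\{z\in K':B_rz\subseteq S\},\\
 G_{k+1}^-&=P_{k+1}^-\cup(K'\setminus S),\\
 K_2&=\{z\in B_rK':1_S(z)\ne1_S(tz)\}
\end{align*}
are closed. The first two are $B_r$-separated and cover $K'\setminus B_rK_2$. Moreover, $\dim K_2\le k$, and $t^jK_2\cap K_2=\varnothing$ for $0<|j|\le3r$.

By the Eilenberg--Otto theorem, $K_2$ is covered by pairs of disjoint closed subsets $(M_i^+,M_i^-)$, $0\le i\le k$, with $K_2\cap B_{3r}G_i^\pm\subseteq M_i^\pm\subseteq K_2$. The pairs $(G_i^+\cup M_i^+,G_i^-\cup M_i^-)$ are then $B_{3r}$-separated. Hence the sets $B_r(G_i^\pm\cup M_i^\pm)$ form $B_r$-separated pairs, and they cover $W\cup B_rK_2$. Together with $(G_{k+1}^+,G_{k+1}^-)$ they cover $K$.
\end{proof}

We use the following facts about the Hirsch length $h$; see \cite[\S1.5]{Hil}. Elementary amenable groups are obtained from the trivial group by transfinitely iterating directed unions and extensions with finitely generated virtually abelian quotient. The Hirsch length is $0$ for finite groups and $1$ for $\Zz$, it is additive in extensions, and it is the supremum of its values on finitely generated subgroups. We also use that the homological dimension over $\Rz$ of an elementary amenable group, if finite, equals its Hirsch length \cite[Theorem~A]{KM}. For solvable groups this goes back to Stammbach.

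\begin{theorem}\label{EA}
Let $\Gamma$ be a countable elementary amenable group with Hirsch length $h\le\infty$. Then $\sd(\Gamma\acts\Omega)=h$ for every non-empty compact system. Consequently:
\begin{itemize}
\item[(i)] every system has an independent resolution of length at most $h+1$;
\item[(ii)] if $\Gamma$ is infinite, $\lfree(\Gamma\acts\Omega)=h+1$ for every non-empty compact system;
\item[(iii)] if $h\ge1$, then $\ell(\Gamma\acts U_\Gamma)=h$.
\end{itemize}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{cyclic} to the space $T_N(Y)$ of Lemma~\ref{Tdim}. This gives $\sd(\Gamma)\le\sd(N)$ if $\Gamma/N$ is finite, and $\sd(\Gamma)\le\sd(N)+1$ if $\Gamma/N\cong\Zz$. By iteration, $\sd(\Gamma)\le\sd(N)+h(\Gamma/N)$ if $\Gamma/N$ is finitely generated and virtually abelian. If $\Gamma$ is a directed union of subgroups $\Gamma_j$, then $\sd(\Gamma)\le\sup_j\sd(\Gamma_j)$, because each $F$ lies in some $\Gamma_j$. The trivial group has separation dimension $0$. By transfinite induction, $\sd(\Gamma)\le h$.

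Conversely, let $\Omega$ be compact and non-empty with $n=\sd(\Gamma\acts\Omega)<\infty$. Take a resolution with $X_k=Q$ for all $k$. Let $\mathcal C(A)$ denote the $\Rz\Gamma$-module of locally constant real functions on $A$ which vanish at the base point. We have an exact sequence
\[
 0\to\mathcal C(A_n)\to\mathcal C(X_{n-1})\to\dotso\to\mathcal C(X_0)\to\mathcal C(\Omega^+)\to0 .
\]
The module $\mathcal C(Q)$ is a permutation module with finite stabilizers, so it is projective. By Proposition~\ref{retract} and Lemma~\ref{limit}, $\mathcal C(A_n)$ is a direct limit of copies of $\mathcal C(Q)$, so it is flat. Thus $\mathcal C(\Omega^+)$ has flat dimension at most $n$. Since $\Gamma$ is amenable, $\Omega$ carries an invariant probability measure, and integration splits off the constant functions on $\Omega$ as a direct summand. So $\Gamma$ has homological dimension at most $n$ over $\Rz$, and $h\le n$.

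Statements (i), (ii) and (iii) now follow from Theorems~\ref{main}, \ref{exact} and \ref{test}.
\end{proof}

\begin{example}
Every system of $\Zz^d$ has an independent resolution of length at most $d+1$ in which $\Zz^d$ acts freely on all $E_k\reg$. In particular, $\ell\le2$ for every shift of finite type over $\Zz$, and indeed for every homeomorphism of the Cantor set. Moreover, $\ell=0$ for a point, $\ell(\Zz^d\acts U_{\Zz^d})=d$ for $d\ge1$, and $\ell(\Gamma\acts U_\Gamma)=\infty$ for $\Gamma=\Zz\wr\Zz$. This answers the two questions from \cite[Remark~2.3]{LN} quoted in the introduction.
\end{example}

\subsection{Non-amenable groups}

\begin{theorem}
If $\Gamma$ is not amenable, then $\sd(\Gamma)=\infty$. Hence $U_\Gamma$ has no independent resolution of finite length.
\end{theorem}
\begin{proof}
Suppose that $\sd(\Gamma)<n$. By Kesten's criterion, some finitely supported symmetric probability measure on $\Gamma$ has norm less than $1$ in the regular representation $\lambda$. A convolution power $\nu$ then satisfies $\|\lambda(\nu)\|^2<1/n$. Let $F$ contain the support of $\nu$. By Remark~\ref{basic}(c), there are functions $\xi_1,\dotsc,\xi_n\colon\Iz^n\to\{\pm1\}$, with $\xi_i=1$ on $\{s_i=1\}$ and $\xi_i=-1$ on $\{s_i=0\}$, such that for every $s$ some $\xi_i$ is constant on $Fs$. In particular,
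\begin{equation}\label{gap}
 \sum_{i=1}^n|\nu*\xi_i|^2\ge1\quad\text{everywhere}.
\end{equation}
For $a\in[0,1]^n$, let $\mu_a$ be the product measure on $\Iz^n$ under which each $s_i(g)$ equals $1$ with probability $a_i$. The integral $\int\xi_i\,d\mu_a$ is continuous in $a$. It equals $-1$ if $a_i=0$ and $1$ if $a_i=1$. By the Poincar\'e--Miranda theorem, all $n$ integrals vanish for some $a$.

The orthogonal complement of the constants in $L^2(\mu_a)$ has an orthonormal basis of product functions which $\Gamma$ permutes with finite stabilizers. So it embeds into a multiple of $\lambda$. Therefore $\|\nu*\xi_i\|_2^2<1/n$ for all $i$, which contradicts \eqref{gap}. The last statement follows from Corollary~\ref{iff}.
\end{proof}

\begin{question}
For an elementary amenable group with $1\le h<\infty$, the largest value of $\ell$ is $h$ or $h+1$. Which is it? In particular, is there a shift of finite type over $\Zz$ with $\ell=2$? And is there an amenable group of finite separation dimension which is not elementary amenable?
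\end{question}

\begin{thebibliography}{CJMST}

\bibitem[Cha]{Cha} T.~A. Chapman, \emph{On some applications of infinite-dimensional manifolds to the theory of shape}, Fund. Math. 76 (1972).

\bibitem[CJMST]{CJMST} C.~T. Conley, S.~C. Jackson, A.~S. Marks, B.~M. Seward and R.~D. Tucker-Drob, \emph{Borel asymptotic dimension and hyperfinite equivalence relations}, Duke Math. J. 172 (2023).

\bibitem[CEL]{CEL} J. Cuntz, S. Echterhoff and X. Li, \emph{On the K-theory of crossed products by automorphic semigroup actions}, Q. J. Math. 64 (2013).

\bibitem[Dav]{Dav} R.~J. Daverman, \emph{Decompositions of manifolds}, Academic Press, 1986.

\bibitem[DKU]{DKU} A.~N. Dranishnikov, J. Keesling and V.~V. Uspenskij, \emph{On the Higson corona of uniformly contractible spaces}, Topology 37 (1998).

\bibitem[Eng]{Eng} R. Engelking, \emph{Theory of dimensions, finite and infinite}, Heldermann, 1995.

\bibitem[FW]{FW} M. Finn-Sell and J. Wu, \emph{The asymptotic dimension of box spaces for elementary amenable groups}, arXiv:1508.05018.

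\bibitem[GWY]{GWY} E. Guentner, R. Willett and G. Yu, \emph{Dynamic asymptotic dimension: relation to dynamics, topology, coarse geometry, and C*-algebras}, Math. Ann. 367 (2017).

\bibitem[Hil]{Hil} J.~A. Hillman, \emph{Four-manifolds, geometries and knots}, Geom. Topol. Monogr. 5, 2002.

\bibitem[HW]{HW} I. Hirshberg and J. Wu, \emph{Long thin covers and nuclear dimension}, arXiv:2308.12504.

\bibitem[KM]{KM} P.~H. Kropholler and C. Mart\'inez-P\'erez, \emph{Homological dimension of elementary amenable groups}, J. Reine Angew. Math. 766 (2020), arXiv:1805.10052.

\bibitem[LM]{LM} X. Li and A. Miller, \emph{Discretisation and independent resolutions of ample groupoids}, arXiv:2606.21761.

\bibitem[LN]{LN} X. Li and M.~D. Norling, \emph{Independent resolutions for totally disconnected dynamical systems I: Algebraic case}, arXiv:1404.6168.

\bibitem[PS]{PS} L. Poirier and V. Salo, \emph{Contractible subshifts}, arXiv:2401.16774.

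\end{thebibliography}

\end{document}
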